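# A necessary and sufficient condition for the convergence of local times and cover times on electrical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noda proved that discrete-time Markov chains on a convergent sequence of electrical networks converge together with their local times, under a non-explosion condition and a metric-entropy condition. We replace the entropy condition by a condition on the Gaussian free field, obtaining a criterion that is necessary and sufficient in both discrete and continuous time. The same criterion characterises the convergence of cover times. For this we prove a conjecture of Andriopoulos, Croydon, Margarint and Ménard: on a resistance space with continuous local times, the cover time is the first time at which all local times are positive.

## 1. Introduction

### 1.1 Setting

Let $\mathbb F$ be the class of quadruples $\mathcal G=(F,R,\rho,\mu)$ in which $R$ is a resistance metric on $F$ with compact closed balls, $\rho\in F$, $\mu$ is a Radon measure of full support, and $R(\rho,B(\rho,r)^c)\to\infty$ as $r\to\infty$. Balls $B(x,r)$ are open, and $R(\rho,\emptyset)=\infty$.

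Each $\mathcal G\in\mathbb F$ carries a recurrent Hunt process $X$ with local times $L_t(x)$ satisfying
$$\int_0^t f(X_v)\,dv=\int_F f\,L_t\,d\mu. \tag{1}$$
We say that $\mathcal G$ *has continuous local times* if $L$ has a jointly continuous version, and we then use that version. As $X$ hits every point, this property does not depend on the starting point.

Consider $\mathcal G_n=(F_n,R_n,\rho_n,\mu_n)\in\mathbb F$, with balls $B_n(x,r)$. Let $Y_n$ be a process started at $\rho_n$, with local times $\ell_n$, in either of two settings.

* **Discrete time.** Here $F_n$ is the vertex set of a network without loops, with conductances $c_n(x,y)$ and effective resistance $R_n$. We assume $c_n(x)=\sum_y c_n(x,y)<\infty$ and set $\mu_n(\{x\})=c_n(x)/m_n$, where $m_n\to\infty$. Then $Y_n(t)$ is the position after $\lfloor m_nt\rfloor$ steps of the chain with transition probabilities $c_n(x,y)/c_n(x)$, and
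$$\ell_n(x,t)=\frac1{\mu_n(\{x\})}\int_0^t\mathbf 1\{Y_n(v)=x\}\,dv.$$
This is the setting of [12], after multiplying the conductances there by $a_n$ and putting $m_n=a_nb_n$.
* **Continuous time.** Here $\mathcal G_n$ is any element of $\mathbb F$ with continuous local times $\ell_n$, and $Y_n$ is its Hunt process.

We assume throughout that $\mathcal G_n\to\mathcal G\in\mathbb F$ in the local Gromov–Hausdorff-vague topology. We may therefore regard all the spaces as subsets of one boundedly compact metric space $M$, with $F_n\to F$ in the Fell topology, $\mu_n\to\mu$ vaguely, and $\rho_n\to\rho$.

We write $(Y_n,\ell_n)\Rightarrow(X,L)$ if there is a coupling in which, almost surely, $Y_n\to X$ in the Skorokhod $J_1$ topology and
$$\ell_n(x_n,t_n)\to L_t(x)\quad\text{whenever } F_n\ni x_n\to x,\ t_n\to t.$$
Convergence in Noda's space $\mathbb M_L$ means that this holds for some embedding [12, §2.2].

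The cover time of $K\subset F$ is $\tau(K)=\inf\{t:K\subset X[0,t]\}$. We define $\tau_n(\cdot)$ in the same way from $Y_n$.

### 1.2 Previous results

Croydon [4] proved that $Y_n\Rightarrow X$ in continuous time under the non-explosion condition
$$\lim_{r\to\infty}\liminf_{n\to\infty}R_n(\rho_n,B_n(\rho_n,r)^c)=\infty. \tag{NE}$$

Convergence of local times was proved by Croydon, Hambly and Kumagai [5] under uniform volume doubling. The best general results are Noda's, in continuous time [11] and discrete time [12]. Let $N_n(r,s)$ be the number of closed $s$-balls needed to cover $B_n(\rho_n,r)$. Noda proves $(Y_n,\ell_n)\Rightarrow(X,L)$ under (NE) and the assumption that for each $r$ there is $\alpha\in(0,1/2)$ with
$$\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{k\ge m}N_n(r,2^{-k})^2\exp(-2^{\alpha k})=0. \tag{E}$$
This is the criterion used in the recent work [2] on critical percolation.

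Croydon [3, §7] reduced the convergence of cover times to the identity
$$\tau(F)=\inf\{t:L_t(x)>0\text{ for all }x\in F\}. \tag{2}$$
Andriopoulos, Croydon, Margarint and Ménard [1] proved (2) for the Brownian continuum random tree. They conjectured it for all compact spaces satisfying Noda's entropy condition, including nested fractals and the planar Sierpiński carpet [1, Problem 1].

Two other results motivate our criterion. For a single symmetric process, continuity of local times is equivalent to continuity of an associated Gaussian process (Marcus and Rosen [10]). For a finite graph, the free field determines the expected cover time up to constants (Ding, Lee and Peres [6]).

### 1.3 New results

Let $\phi_n$ be the free field on $F_n$: the centred Gaussian process with $\phi_n(\rho_n)=0$ and $E(\phi_n(x)-\phi_n(y))^2=R_n(x,y)$. Put
$$\gamma_n(A)=\sup_{S\subset A\text{ finite}}E\max_S\phi_n,\qquad w_n(r,\delta)=\sup_{x\in B_n(\rho_n,r)}\gamma_n(B_n(x,\delta)).$$
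Our Gaussian equicontinuity condition is
$$\lim_{\delta\to0}\limsup_{n\to\infty}w_n(r,\delta)=0\quad\text{for every }r>0. \tag{GE}$$
By the majorizing measure theorem, $\gamma_n(A)$ is comparable to Talagrand's functional $\gamma_2(A,\sqrt{R_n})$, so (GE) can also be stated in purely metric terms.

**Theorem 1.** *In either setting, the following are equivalent.*

*(a) Conditions (NE) and (GE) hold.*

*(b) $\mathcal G$ has continuous local times and $(Y_n,\ell_n)\Rightarrow(X,L)$.*

*(c) Condition (NE) holds, and $\tau_n(K_n)\Rightarrow\tau(K)$ whenever nonempty compact sets $K_n\subset F_n$ converge in the Hausdorff metric to a compact set $K\subset F$.*

*When these hold, the convergences in (b) and (c) are joint.*

The statement about cover times rests on the next theorem. It proves the conjecture of [1] without any entropy assumption.

**Theorem 2.** *Let $\mathcal G\in\mathbb F$ have continuous local times, and let $K\subset F$ be nonempty and compact. For every starting point, almost surely,*
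$$\inf\{t:K\subset\overline{X[0,t]}\}=\tau(K)=\inf\{t:\min_K L_t>0\}<\infty.$$

**Corollary 3 (entropy).** *Condition (GE) holds if, for every $r$,*
$$\lim_{\delta\to0}\limsup_n\int_0^\delta\sqrt{s^{-1}\log N_n(r,s)}\,ds=0.$$
*In particular, (E) with any $\alpha<1$ suffices. Conversely, (GE) implies $\lim_{s\to0}\limsup_n s\log N_n(r,s)=0$.*

**Corollary 4 (compact spaces).** *Suppose that the spaces are compact and $F_n\to F$ in the Hausdorff metric.*

*(i) If (GE) holds, then $\tau_n(F_n)\Rightarrow\tau(F)$, and all moments converge.*

*(ii) If $\mathcal G$ has continuous local times and $\tau_n(F_n)\Rightarrow\tau(F)$, then (GE) holds, and hence the local times converge.*

**Corollary 5 (random networks).** *In discrete time, let $\mathcal G_n$ and $\mathcal G$ be random elements of $\mathbb F$ with $\mathcal G_n\to\mathcal G$ in distribution, and let $m_n$ be deterministic. The following are equivalent.*

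*(i) $\mathcal G$ almost surely has continuous local times, and $(\mathcal G_n,\mathrm{Law}(Y_n,\ell_n))$ converges in distribution in $\mathbb M_L$ to $(\mathcal G,\mathrm{Law}(X,L))$, the laws being quenched.*

*(ii) For all $\lambda,r_0,\varepsilon>0$,*
$$\lim_{r\to\infty}\limsup_n\mathbf P\big(R_n(\rho_n,B_n(\rho_n,r)^c)<\lambda\big)=0,\qquad \lim_{\delta\to0}\limsup_n\mathbf P\big(w_n(r_0,\delta)>\varepsilon\big)=0.$$

*If these hold, and the spaces are compact and converge in distribution in the Gromov–Hausdorff–Prokhorov topology, then the annealed laws of $\tau_n(F_n)$ converge to that of $\tau(F)$.*

**Applications.** Cover times now converge in the compact models for which Noda's hypotheses are verified in [11, §8] and [12, Appendix A]. For example:

* On the level-$n$ Sierpiński gasket graph, the cover time of simple random walk divided by $5^n$ converges in law and with all moments.
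* On the largest component of the critical Erdős–Rényi graph $G(n,1/n)$, the cover time divided by $n$ converges in law.

**An example showing sharpness.** Fix $\beta>0$, and put $k_n=\lceil\exp(n^\beta)\rceil$ and $j_n=nk_n$. Take a path of $j_n$ edges of conductance $j_n$, rooted at an endpoint. Attach $k_n$ pendant edges of conductance $n$ to the root. With $m_n=2j_n^2$, these networks converge to $[0,1]$ with Lebesgue measure.

The free field is a sampled Brownian motion along the path. At the pendant leaves it consists of independent $N(0,1/n)$ variables, whose expected maximum is of order $n^{(\beta-1)/2}$. So the local times converge exactly when $\beta<1$. Noda's condition (E) fails for every $\beta\ge1/2$, because $N_n(r,s)\ge k_n$ for $s<1/n<r$.

**Remark.** The statement in [12] does not assume that the limit lies in $\mathbb F$. That $R$ is a recurrent resistance metric does follow from (NE) [12, Theorem 5.1]. Full support of $\mu$, which the proof there uses, has to be assumed. It fails for a path made of $n$ edges of conductance $n$ followed by $n^2$ edges of conductance $n^2$.

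## 2. Quoted results

The letter $C$ denotes universal constants. Let $T_x=\inf\{t\ge0:X_t=x\}$ and $\theta_x(u)=\inf\{t:L_t(x)>u\}$.

**(T1) Local times and traces** ([4], [5], [11, §4], [12, §§3.3, 4.1]). For each $x$, almost surely $T_x=\theta_x(0)<\infty$, $L_\infty(x)=\infty$ and $X_{\theta_x(u)}=x$. As for any Hunt process, $T_x=\inf\{t:x\in\overline{X[0,t]}\}$ almost surely [7, §A.2]. Starting from $\rho$, the expected local time at $\rho$ before leaving $B(\rho,r)$ is $R(\rho,B(\rho,r)^c)$.

For finite $S\subset F$ there is a unique network on $S$ with effective resistance $R|_{S\times S}$, called the *trace* on $S$. The time change of $X$ by $\sum_{x\in S}L_t(x)$ is the chain on $S$ whose jump rates are the conductances of the trace. Its occupation times are the local times of $X$.

Taking $S=\{w,x\}$ shows that, under $P_w$, the variable $L_{\theta_w(u)}(x)$ is a sum of a Poisson$(u/R(w,x))$ number of independent exponentials of mean $R(w,x)$. In particular its mean is $u$.

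In discrete time, the Hunt process of $\mathcal G_n$ is obtained from $Y_n$ by replacing each holding time $1/m_n$ by an independent exponential time with the same mean.

**(T2) Paths** ([4, Theorems 1.2 and 7.1]; [12, §5] for discrete time). Under (NE), $Y_n\Rightarrow X$ in $D([0,\infty),M)$.

**(T3) Gaussian estimates** (see [13, Chapter 2] and [10]). Let $\phi$ be a centred Gaussian process on a finite set $A$, with $E(\phi(x)-\phi(y))^2=R(x,y)\le d$. Put $\gamma=E\max_A\phi$.

1. For $w\in A$, $\operatorname{Var}(\max_A\phi-\phi(w))\le d$.
2. (Sudakov.) If $A$ contains $k$ points at mutual $R$-distance at least $\delta$, then $\delta\log k\le C\gamma^2$.
3. (Generic chaining and the majorizing measure theorem.) Suppose a real process $Z$ satisfies $P(|Z_x-Z_y|>h)\le4e^{-h^2/(bR(x,y))}$ for all $x\neq y$ and $h>0$. Then for all $\lambda>0$,
$$P\Big(\max_{x,y\in A}|Z_x-Z_y|>C\sqrt b\,(\gamma+\lambda\sqrt d)\Big)\le Ce^{-\lambda^2}.$$

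**(T4) The signed Ray–Knight theorem** (Lupu, Sabot and Tarrès [9, Theorem 8], building on [8]). On a finite connected network, consider the chain whose jump rates are the conductances. Start it at $w$ and stop it when its time at $w$ reaches $a^2/2$, where $a>0$. Let $\mathcal L(x)$ be the time spent at $x$. The chain can be coupled with two free fields $\phi,\psi$ vanishing at $w$, with $\phi$ independent of the chain, so that
$$a+\psi(x)=\sqrt{2\mathcal L(x)+\phi(x)^2}\quad\text{whenever }\mathcal L(x)>0.$$

## 3. Proof of Theorem 2

We must rule out zeros of the local time inside a set that has already been covered. Lemma 6 uses (T4) to show that such zeros, and even near-zeros, are few. Lemma 7 then removes loops from the path to show that no zero can be isolated.

We may assume that $F$ has at least two points. Let $o$ be the starting point and let $D$ be a countable dense subset of $K$. Fix $y\in F\setminus\{o\}$ and an independent mean-one exponential variable $\mathbf e$. Define
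$$A_t=L_t(o)+L_t(y),\qquad \zeta=\inf\{t:A_t>\mathbf e\},\qquad \xi=L_\zeta,\qquad H=\{\xi>0\text{ on }D\}.$$
The main step is to prove
$$P\big(H,\ \min_K\xi=0\big)=0. \tag{3}$$

For an integer $k\ge2$ and $\delta\in(0,1/2]$, put $s=\delta/(16k^2)$. For continuous $f\ge0$, let $N_{k,\delta}(f)$ be the largest number of points of $\{x\in K:f(x)<s\}$ at mutual distance greater than $\delta$.

**Lemma 6.** *There is a constant $C_1$, independent of $k$ and $\delta$, such that*
$$P\big(H,\ N_{k,\delta}(\xi)\ge k\big)\le C_1/k.$$

*Proof.* Let $S\subset D$ be finite and nonempty. Take the trace on $S\cup\{o,y\}$ and add a vertex $\partial$, joined to each of $o$ and $y$ by an edge of conductance one. By (T1), the chain on this network, started at $o$ and stopped at $\partial$, has occupation times on $S$ distributed as $\xi|_S$.

Let $\phi$ be the free field on this network vanishing at $\partial$, independent of $\xi$. Put $\varepsilon=\sqrt s$ and
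$$p=P\Big(\xi>0\text{ on }S,\ \min_S\sqrt{2\xi+\phi^2}\le2\varepsilon\Big).$$

*Upper bound on $p$.* Apply (T4) at $\partial$ with $a\in[1,2]$, and write $u=a^2/2$. With probability $ue^{-2u}\ge1/30$, the chain makes exactly one excursion from $\partial$, and this excursion begins with a jump to $o$. Given this event, $\mathcal L|_S$ has the law of $\xi|_S$. Hence
$$p\le30\,P\big(0<a+\min_S\psi\le2\varepsilon\big).$$
The law of $\psi$ does not depend on $a$. Integrating over $a\in[1,2]$ gives $p\le60\varepsilon$.

*Lower bound on $p$.* For $x\in S$ we have $\operatorname{Var}\phi(x)\le1+\max_KR(o,\cdot)$. So $P(|\phi(x)|\le\varepsilon)\ge c_0\varepsilon$, with $c_0>0$ depending only on $K$ and $o$.

Suppose $x,x'\in S$ and $R(x,x')>\delta$. The conditional variance of $\phi(x')$ given $\phi(x)$ is the effective resistance between $x'$ and $\{x,\partial\}$. To bound it, take the equilibrium potential in the trace with values $1$ at $x'$ and $0$ at $x$, and extend it by $0$ at $\partial$. Its energy is at most $R(x,x')^{-1}+2\le2/\delta$. The conditional variance is therefore at least $\delta/2$, and
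$$P\big(|\phi(x')|\le\varepsilon\mid\phi(x)\big)\le\frac{2\varepsilon}{\sqrt\delta}=\frac1{2k}.$$
If $x_1,\dots,x_k\in S$ are at mutual distance greater than $\delta$, Bonferroni's inequality now gives
$$P\big(\min_i|\phi(x_i)|\le\varepsilon\big)\ge kc_0\varepsilon/2.$$

Let $E_S$ be the event that $\xi>0$ on $S$ and that $S$ contains $k$ such points at which $\xi<s$. Conditioning on $\xi$ gives $p\ge P(E_S)\,kc_0\varepsilon/2$. Thus $P(E_S)\le120/(c_0k)$.

Finally, let $S$ increase to $D$. Since $\xi$ is continuous, $E_S$ eventually holds on $H\cap\{N_{k,\delta}(\xi)\ge k\}$. Fatou's lemma completes the proof. ∎

**Lemma 7.** *For every nonempty compact $K'\subset K$,*
$$P(H,\ \xi\text{ has exactly one zero in }K')=0.$$

*Proof.* Fix $k$ and $\delta$. Let $\mathcal Z$ be the set of continuous $f\ge0$ that are positive on $D$, satisfy $N_{k,\delta}(f)<k$, and have exactly one zero $z(f)$ in $K'$. By Lemma 6, the probability in the statement is at most $C_1/k+P(\xi\in\mathcal Z)$. It suffices to show that $P(\xi\in\mathcal Z)\to0$ as $\delta\to0$ with $k$ fixed.

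Partition $K'$ into finitely many nonempty Borel sets $Q_i$ of diameter at most $\delta$. Define
$$\sigma_i=\inf\{t\ge0:R(X_t,Q_i)\le2\delta\},\qquad W_i=X_{\sigma_i},$$
$$\sigma_i'=\inf\{t\ge\sigma_i:L_t(W_i)-L_{\sigma_i}(W_i)>s/2\}.$$
In this proof, $R(x,Q_i)$ means the metric distance $\inf_{q\in Q_i}R(x,q)$. By (1), continuity of $L$ and full support of $\mu$,
$$L_{\sigma_i}(x)=0\quad\text{whenever }R(x,Q_i)<2\delta. \tag{4}$$

The path on $[\sigma_i,\sigma_i']$ is a loop based at $W_i$. On $\{\sigma_i'<\zeta\}$, let $\lambda_i$ be its local time field, and let $\xi_i$ be the field that remains when the loop is removed:
$$\lambda_i=L_{\sigma_i'}-L_{\sigma_i},\qquad \xi_i=L_{\sigma_i}+(L_\zeta-L_{\sigma_i'}).$$
Consider the events
$$U_i=\big\{\sigma_i'<\zeta,\ \ \xi_i\in\mathcal Z,\ \ x_i:=z(\xi_i)\in Q_i,\ \ 0<\lambda_i(x_i)<s\big\}.$$

*Step 1: a lower bound on $\sum_iP(U_i)$.* Let $\Pi_w$ be the law of $L_\zeta$ when $X$ starts at $w$, with the same functional $A$. Writing $\theta=\theta_w(s/2)$, let
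$$\Lambda_w(\cdot)=E_w\big[e^{-A_\theta};\,L_\theta\in\cdot\,\big].$$
Apply the strong Markov property at $\sigma_i$ and $\sigma_i'$, together with the memorylessness of $\mathbf e$. Since $X_{\sigma_i'}=W_i$, for measurable $\Phi\ge0$ we get
$$\begin{aligned}E[\Phi(\xi_i,\lambda_i);\sigma_i'<\zeta]&=E\Big[\iint\Phi(L_{\sigma_i}+f,l)\,\Pi_{W_i}(df)\,\Lambda_{W_i}(dl);\ \sigma_i<\zeta\Big]\\&=E\Big[\int\Phi(\xi,l)\,\Lambda_{W_i}(dl);\ \sigma_i<\zeta\Big].\end{aligned}$$

If $\xi\in\mathcal Z$, then $\xi$ is positive at a point of $D$ within distance $\delta$ of $Q_i$, so $\sigma_i<\zeta$ by (4). Therefore
$$P(U_i)=E\big[q(W_i,z(\xi));\ \xi\in\mathcal Z,\ z(\xi)\in Q_i\big],\qquad q(w,x)=\Lambda_w\{l:0<l(x)<s\}.$$

We bound $q(w,x)$ for $R(w,x)\le3\delta$, which is the only case that occurs. Since $E_wA_\theta=s$,
$$q(w,x)\ge P_w(0<L_\theta(x)<s)-s.$$
The probability on the right is $1$ if $x=w$. Otherwise put $\kappa=s/(2R(w,x))\ge1/(96k^2)$. By (T1), the probability equals $P(0<\Sigma_\kappa<2\kappa)$, where $\Sigma_\kappa$ is a sum of a Poisson$(\kappa)$ number of mean-one exponentials. This function of $\kappa$ is positive and continuous, and tends to $1$ as $\kappa\to\infty$. It is thus at least some $p_k>0$ depending only on $k$. For $\delta$ small enough that $s\le p_k/2$,
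$$\sum_iP(U_i)\ge\tfrac12p_k\,P(\xi\in\mathcal Z). \tag{5}$$

*Step 2: fewer than $k$ of the $U_i$ occur together.* On $U_i$ we have $\xi=\xi_i+\lambda_i\ge\xi_i$. Hence
$$\xi(x_i)<s,\qquad 0<\min_{K'}\xi<s,\qquad N_{k,\delta}(\xi)<k.$$

We claim that $R(x_i,x_j)>\delta$ on $U_i\cap U_j$ when $i\ne j$. Suppose not, and by symmetry assume $\sigma_j'\le\sigma_i'$. Then $L_{\sigma_i}(x_j)=0$ by (4), and
$$L_\zeta(x_j)-L_{\sigma_i'}(x_j)\le L_\zeta(x_j)-L_{\sigma_j'}(x_j)\le\xi_j(x_j)=0.$$
So $x_j$ is a zero of $\xi_i$ in $K'$. Uniqueness of that zero gives $x_j=x_i$, which is impossible because $Q_i\cap Q_j=\emptyset$.

The points $x_i$ for which $U_i$ occurs therefore form a set of the kind counted by $N_{k,\delta}(\xi)$. Consequently
$$\sum_i\mathbf 1_{U_i}\le k\,\mathbf 1\{0<\min_{K'}\xi<s\}.$$
Together with (5), this gives
$$P(\xi\in\mathcal Z)\le\frac{2k}{p_k}\,P\big(0<\min_{K'}\xi<s\big).$$
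As $\delta\to0$, the event on the right decreases to the empty set. ∎

*Proof of (3).* If $\xi$ has at least $k$ zeros in $K$, then $N_{k,\delta}(\xi)\ge k$ for all small $\delta$. Lemma 6 and Fatou's lemma show that, almost surely on $H$, $\xi$ has finitely many zeros in $K$. If there is a zero, some closed ball in $K$ with centre in $D$ and rational radius contains exactly one. Lemma 7, applied to these countably many balls, proves (3). ∎

*Proof of Theorem 2.* Write $\tau^-$ and $\tau^+$ for the left and right infima in the statement. Clearly $\tau^-\le\tau(K)$.

By (1) and continuity, simultaneously for all $x$, the measure $dL_t(x)$ is carried by $\{t:X_t=x\text{ or }X_{t-}=x\}$. This measure has no atoms, and $X$ has countably many jumps. So $L_t(x)>0$ implies $x\in X[0,t]$, and $\tau(K)\le\tau^+$.

For each $x$ there is a deterministic ball about $x$ on which $L_{\theta_x(1)}>0$ with positive $P_x$-probability. By the strong Markov property at the times $\theta_x(j)$, almost surely $L_t$ is eventually positive on that ball. Compactness gives $\tau^+<\infty$.

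Suppose that $\tau^-<\tau^+$ with positive probability. For $t\in(\tau^-,\tau^+)$, the function $L_t$ has a zero in $K$, and it is positive on $D$ by (T1). Fix a countable dense subset of $F\setminus\{o\}$. By (1) and continuity, $L_t(o)+L_t(y)$ is nonconstant on $(\tau^-,\tau^+)$ for some $y$ in this subset. Hence, for some deterministic $y$, we have $\zeta\in(\tau^-,\tau^+)$ with positive probability. This contradicts (3). ∎

## 4. Proof of Theorem 1

### 4.1 A two-point estimate

For $u>0$, put
$$\Delta^u(x,y)=\sup_{t\ge0}\big|u\wedge\ell_n(x,t)-u\wedge\ell_n(y,t)\big|.$$
The next estimate is of Blumenthal–Getoor type; see [3] for finite graphs. We include a proof covering infinite networks and both settings.

**Lemma 8.** *For any starting point, $x\ne y$ and $h>0$,*
$$P(\Delta^u(x,y)>3h)\le4\exp\Big(-\frac{h^2}{12uR_n(x,y)}\Big).$$
*In particular, $E\Delta^u(x,y)\le C\sqrt{uR_n(x,y)}$. The same bounds hold for the local times of any element of $\mathbb F$.*

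*Proof.* Write $d=R_n(x,y)$. The bound is trivial unless $d\le h\le u$, so assume this.

Split the visits to $\{x,y\}$ into alternating runs of visits to $x$ and to $y$. The local times gained in successive runs are independent. In continuous time they are exponential with mean $d$, by (T1). In discrete time each is the conditional expectation of such an exponential given the jump chain. By Jensen's inequality, in both cases the gain $\eta$ in one run has mean $d$ and satisfies
$$Ee^{v(\eta-d)}\le\frac{e^{-vd}}{1-vd}\le e^{v^2d^2}\qquad(|v|d\le1/2).$$

Let $S_j$ and $S_j'$ be the total gains in the first $j$ runs at $x$ and at $y$. Put $k=\lceil2u/d\rceil\le3u/d$. Doob's inequality with $v=\pm h/(6ud)$ shows that, outside an event of probability at most $4e^{-h^2/(12ud)}$,
$$|S_j-jd|\le h\quad\text{and}\quad|S_j'-jd|\le h\qquad\text{for all }j\le k.$$

At any time there is $j\ge0$ such that the two local times lie in $[S_j,S_{j+1}]$ and $[S_j',S_{j+1}']$ respectively. If $j<k$, they differ by at most $d+2h\le3h$. If $j\ge k$, both are at least $kd-h\ge u$. ∎

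### 4.2 Proof that (a) implies (b)

Fix $r$ and write $V_n=B_n(\rho_n,r)$. These sets lie in one compact subset of $M$. So for each $\eta>0$ there is $k(\eta)$ such that every $V_n$ is covered by $k(\eta)$ balls of radius $\eta$ centred in $V_n$. Since $\mu$ has full support, we also have
$$\liminf_n\inf_{x\in V_n}\mu_n(B_n(x,\delta))>0\qquad(\delta>0). \tag{6}$$

Let $S_n$ be a maximal $\delta$-separated subset of $V_n$. Sudakov's inequality, applied in each $\eta$-ball, gives
$$\delta\log|S_n|\le\delta\log k(\eta)+Cw_n(r,\eta)^2. \tag{7}$$

Define
$$\Omega_n^u(\delta)=\sup\{\Delta^u(x,y):x\in V_n,\ y\in B_n(x,\delta)\}.$$
Each pair in this supremum lies in $B_n(z,2\delta)$ for some $z\in S_n$. On that ball put $Z_x=\Delta^u(z,x)$. Then $|Z_x-Z_y|\le\Delta^u(x,y)\le Z_x+Z_y$ and $Z_z=0$. By Lemma 8, the chaining bound in (T3) applies with $b=108u$. It extends from finite subsets to the whole ball by continuity of $\ell_n$. A union bound over $z$ and integration of the tail yield
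$$E\,\Omega_n^u(\delta)\le C\sqrt u\,\Big(w_n(r,2\delta)+\sqrt{\delta(1+\log|S_n|)}\Big).$$
By (7) and (GE), there is a function $\omega$, independent of $u$, such that
$$\limsup_nE\,\Omega_n^u(\delta)\le\sqrt u\,\omega(\delta),\qquad \lim_{\delta\to0}\omega(\delta)=0. \tag{8}$$

For $t\le t'$, the $\mu_n$-integral of $\ell_n(\cdot,t')-\ell_n(\cdot,t)$ is $t'-t$. Averaging over $B_n(x,\delta)$ gives, for $x\in V_n$,
$$u\wedge\ell_n(x,t')-u\wedge\ell_n(x,t)\le2\Omega_n^u(\delta)+\frac{t'-t}{\mu_n(B_n(x,\delta))}. \tag{9}$$
Take $t=0$, $t'=T$ and a fixed $\delta$ with $\omega(\delta)<\infty$. Then (6), (8) and Markov's inequality give
$$\lim_{u\to\infty}\limsup_nP\big(\sup_{V_n}\ell_n(\cdot,T)\ge u\big)=0.$$
The truncation can therefore be removed. From (6), (8) and (9) we obtain, for every $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_nP\Bigg(\sup_{\substack{x,y\in V_n,\ R_n(x,y)<\delta\\ t,t'\le T,\ |t-t'|<\delta}}|\ell_n(x,t)-\ell_n(y,t')|>\varepsilon\Bigg)=0.$$
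Together with $\ell_n(\cdot,0)=0$, this is the Arzelà–Ascoli tightness criterion for functions with varying domains [11, Theorem 2.24]. By (T2), the pairs $(Y_n,\ell_n)$ are tight.

We identify the limit as in [11, 12]. Let $(X,\tilde L)$ be a subsequential limit, so that $\tilde L$ is jointly continuous. The occupation formula for $Y_n$, with $f\in C_c(M)$, passes to the limit, so $\tilde L$ satisfies (1). For fixed $t$, Fubini's theorem shows that $\tilde L_t(x)=L_t(x)$ almost surely for $\mu$-almost every $x$. Both sides are continuous in probability in $x$, the right side by Lemma 8. Since $\mu$ has full support, $\tilde L$ is a version of $L$. This proves (b).

### 4.3 Proof that (b) implies (c)

Use a coupling with almost sure convergence. By (T1), $R_n(\rho_n,B_n(\rho_n,r)^c)$ is the expected value of $\ell_n(\rho_n,\cdot)$ at the exit time from $B_n(\rho_n,r)$. In discrete time this follows by conditioning on the jump chain. Fatou's lemma gives
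$$\liminf_nR_n(\rho_n,B_n(\rho_n,r)^c)\ge E\Big[L_t(\rho);\ \sup_{v\le t+1}R(\rho,X_v)<r\Big].$$
Letting $r\to\infty$ and then $t\to\infty$ proves (NE).

For cover times we combine Theorem 2 with the argument of [3, §7]. If $t>\tau(K)$, then $\min_KL_t>0$. Hence $\min_{K_n}\ell_n(\cdot,t)>0$, and so $\tau_n(K_n)\le t$, for all large $n$.

If $t<t'<\tau(K)$, there is $x\in K\setminus\overline{X[0,t']}$. Choose $x_n\in K_n$ converging to $x$. Convergence of the paths alone implies that $x_n\notin Y_n[0,t]$ for large $n$.

Thus $\tau_n(K_n)\to\tau(K)$ almost surely. This proves (c) and the joint convergence.

### 4.4 Proof that (c) implies (a)

The next lemma shows that if (GE) fails, some vanishingly small set takes a nonvanishing time to cover. The free-field bound on covering probabilities in its proof is due to Zhai [14].

**Lemma 9.** *Suppose (GE) fails. Then there are $x\in F$, $u>0$ and, along a subsequence, finite sets $K_n\subset F_n$ converging to $\{x\}$, with the following property. Let $\sigma_n$ be the entrance time of $Y_n$ into $K_n$, and let $O_\delta$ be the open $\delta$-ball about $x$ in $M$. For every $\delta>0$,*
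$$\limsup_nP\Big(\int_{\sigma_n}^{\tau_n(K_n)}\mathbf 1\{Y_n(t)\in O_\delta\}\,dt<u\,\mu_n(O_\delta)\Big)\le C\sqrt{\delta/u}.$$

*Proof.* A diagonal argument and compactness give $a>0$, $x\in F$ and, along a subsequence, finite sets $K_n\to\{x\}$ with $\gamma_n(K_n)\ge2a$. At time $\sigma_n$, exactly one point of $K_n$ has been visited. By the strong Markov property, it suffices to prove the bound for the process started at $w\in K_n$, uniformly in $w$. Write $\tau=\tau_n(K_n)$.

In continuous time, apply (T4) to the trace on $K_n$. If $\ell_n(w,\tau)<a^2/2$, then $\mathcal L>0$ on all of $K_n$. By the symmetry of $\psi$ and the variance bound in (T3),
$$P_w\big(\ell_n(w,\tau)<a^2/2\big)\le P\big(\max_{K_n}\psi<a\big)\le\frac{\operatorname{diam}K_n}{a^2}.$$

In discrete time, let $\ell'$ be the corresponding local time for the continuous-time walk with the same jump chain. Then $E[\ell'\mid Y_n]=\ell_n(w,\tau)$. The conditional Markov inequality gives
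$$P_w\big(\ell_n(w,\tau)\le a^2/4\big)\le2P_w(\ell'<a^2/2).$$

Put $u=a^2/8$. In both settings, $\ell_n(w,\tau)\ge2u$ with probability tending to one, uniformly in $w$. On this event the occupation formula gives
$$\frac1{\mu_n(O_\delta)}\int_0^\tau\mathbf 1\{Y_n(t)\in O_\delta\}\,dt\ \ge\ 2u-\frac1{\mu_n(O_\delta)}\int_{O_\delta}\Delta^{2u}(w,y)\,\mu_n(dy).$$
By Lemma 8, the last average has mean at most $C\sqrt{u\delta}$ for large $n$. Markov's inequality completes the proof. ∎

We also use an elementary fact about finite nonnegative random variables:
$$\liminf_n Z_n\ge Z\text{ a.s. and }Z_n\Rightarrow Z\quad\text{imply}\quad Z_n\to Z\text{ in probability}. \tag{10}$$
Indeed, both $E(e^{-Z_n}-e^{-Z})^+$ and $E(e^{-Z_n}-e^{-Z})$ tend to zero.

Assume (c), and suppose (GE) fails. Take $K_n$ from Lemma 9, using singletons converging to $x$ outside the subsequence. Then $\tau_n(K_n)\Rightarrow T_x$ by (c).

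By (T2), we may couple the paths so that $Y_n\to X$ almost surely. By (T1), $\liminf_n\sigma_n\ge T_x$. Since $\sigma_n\le\tau_n(K_n)$, fact (10) gives $\tau_n(K_n)-\sigma_n\to0$ in probability. For small $\delta$ this contradicts Lemma 9, because $\liminf_n\mu_n(O_\delta)>0$. Theorem 1 is proved. ∎

## 5. Proofs of the corollaries

**Corollary 3.** For $\delta<1$, Dudley's entropy bound in the metric $\sqrt{R_n}$ gives
$$w_n(r,\delta)\le C\int_0^{2\delta}\sqrt{s^{-1}\log N_n(r+1,s)}\,ds.$$
Under (E), there is $m$ such that $\log N_n(r,2^{-k})\le2^{\alpha k}$ for all $k\ge m$ and all large $n$. This implies the integral condition when $\alpha<1$. The necessary condition follows from (7), since $N_n(r,\delta)\le|S_n|$. ∎

**Corollary 4(i).** Condition (NE) is automatic, and (GE) does not depend on the roots. Theorem 1 therefore gives convergence of the cover times from any convergent sequence of starting points. By compactness, there is $t_0$ such that
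$$\sup_{x\in F_n}P_x(\tau_n(F_n)>t_0)\le1/2$$
for all large $n$. The Markov property then gives exponential tails, uniformly in large $n$. Hence all moments converge. ∎

**Corollary 4(ii).** Write $\tau=\tau(F)$, and couple the paths so that $Y_n\to X$ almost surely. The lower bound in §4.3 used only Theorem 2 and path convergence, so $\liminf_n\tau_n(F_n)\ge\tau$. By (10), $\tau_n(F_n)\to\tau$ in probability.

Suppose (GE) fails, and take $x$, $u$ and $K_n$ from Lemma 9. Since $\tau_n(K_n)\le\tau_n(F_n)$, for each $\delta$ with $\mu(\partial O_\delta)=0$ we obtain
$$P\Big(\int_{O_\delta}L_\tau\,d\mu<u\,\mu(O_\delta)\Big)\le C\sqrt{\delta/u}.$$
Letting $\delta\to0$ shows that $L_\tau(x)\ge u$ almost surely.

We show that, on the contrary, $P(L_\tau(x)<u)>0$. By the strong Markov property at $T_x$, it suffices to start at $x$. By continuity of $L$, some open neighbourhood $O$ of $x$ is covered by time $\theta_x(u/3)$ with positive probability.

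The excursions from $x$ that hit $F\setminus O$, indexed by local time at $x$, form a Poisson process of finite rate. Since $\tau<\infty$, there is $k$ such that the first $k$ of them cover $F\setminus O$ with positive probability. Their arrival times are independent of their shapes, so with positive probability they also all arrive within local time $u/3$.

Applying this after time $\theta_x(u/3)$ shows that $F$ is covered by time $\theta_x(2u/3)$ with positive probability. This is the required contradiction. ∎

**Corollary 5.** Assume (ii). For integers $k,j\ge1$, put
$$\alpha_n(k)=R_n(\rho_n,B_n(\rho_n,k)^c),\qquad \beta_n(k,j)=w_n(k,1/j).$$
These arrays take values in a countable product of copies of $[0,\infty]$, which is compact. By Skorokhod's theorem, every subsequence has a further subsequence along which we may assume $(\mathcal G_n,\alpha_n,\beta_n)\to(\mathcal G,\alpha,\beta)$ almost surely.

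By (ii) and Fatou's lemma, $\alpha(k)\to\infty$ as $k\to\infty$ and $\beta(k,j)\to0$ as $j\to\infty$, in probability. By monotonicity these limits hold almost surely. So (NE) and (GE) hold almost surely along the subsequence, and Theorem 1 gives (i). The discrete objects are measurable by [12, §4.3], and the limiting object is measurable as their almost sure limit. The same argument in the Gromov–Hausdorff–Prokhorov topology, with Corollary 4, gives the statement on cover times.

Conversely, assume (i). By Skorokhod's theorem we may take the convergence in $\mathbb M_L$ to be almost sure. Theorem 1 gives (NE) and (GE) almost surely, and the reverse Fatou lemma gives (ii). ∎
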